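\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{coro}[lm]{Corollary}
\newtheorem{teo}[lm]{Theorem}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\newtheorem{defi}[lm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title[Singular minimizers]{Singular minimizers\\ for the vectorial fractional $p-$Laplacian\\ in the superquadratic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Uhlenbeck's regularity theorem fails for the fractional $p-$Laplace system of order $s$. For $s$ close to $1$ and $p$ large, we construct in every dimension a bounded $\R^5-$valued solution of the homogeneous system which is not Lipschitz continuous along a hyperplane. Its exact H\"older exponent is strictly below the threshold $s\,p/(p-2)$ known for scalar solutions, and is close to $s\,p/(p-1)$. In dimension one, we also show that this exponent is almost the worst possible.
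\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $N,m\ge 1$, $0<s<1$ and $2\le p<\infty$. The subject of this paper is the regularity of maps $u:\R^N\to\R^m$ which locally minimize the energy
\begin{equation}\label{energy}
\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+s\,p}}\,dx\,dy,
\end{equation}
where $|\cdot|$ is the Euclidean norm. Such maps solve the {\it fractional $p-$Laplace system}
\begin{equation}\label{system}
(-\Delta_p)^s u\,(x):=2\,\mathrm{P.V.}\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}\,(u(x)-u(y))}{|x-y|^{N+s\,p}}\,dy=0 .
\end{equation}
The local model is the $p-$Laplace system. By Uhlenbeck's theorem \cite{Uh}, its solutions are $C^{1,\alpha}$ for every $m$, just as for $m=1$. The reason is that the energy depends on the gradient only through its modulus. The energy \eqref{energy} seems to be equally favourable. It is convex, it has no coefficients, and it depends on the increments of $u$ only through their modulus. It is thus natural to expect that the scalar regularity theory for \eqref{system} extends to $m>1$.

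We prove that it does not, {\it even for $N=1$}. For $s$ close to $1$ and $p$ large, there are bounded minimizers which behave exactly like $|x_1|^\lambda$ near the hyperplane $\{x_1=0\}$, with
\[
\frac{s\,p}{p-1}<\lambda<\frac{s\,p}{p-2}<1.
\]
No scalar solution can behave in this way.

\subsection{State of the art}
For $m=1$, H\"older continuity with a small exponent is due to Di Castro, Kuusi and Palatucci \cite{DKP}. Brasco, Lindgren and Schikorra \cite{BLS} obtained the first explicit exponent, by proving that solutions are in $C^\delta_{\rm loc}$ for every $\delta<\min\{s\,p/(p-1),1\}$. This was improved by B\"ogelein, Duzaar, Liao, Molica Bisci and Servadei \cite{BDLMS} to
\begin{equation}\label{scalar}
u\in C^\delta_{\rm loc},\qquad\mbox{ for every }\delta<\min\left\{\frac{s\,p}{p-2},\,1\right\}.
\end{equation}
For $s\,p>p-2$, solutions are Lipschitz by the works of Biswas and Topp \cite{BT} and Biswas and Sen \cite{BS}. In the same range, Giovagnoli, Jesus and Silvestre \cite{GJS} proved $C^{1,\alpha}$ regularity. We refer to \cite{Zh} for the subquadratic case, and to \cite{BL,DKLN} for higher differentiability.

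The proofs of these H\"older and Lipschitz estimates use the order structure of the target, through truncations, powers of differences or touching arguments. Much less is available for $m>1$. Local boundedness is proved in \cite{BDNS}. H\"older continuity in the conformal case $s\,p=N$ appears in the study of fractional harmonic maps, see \cite{Sc,KNS}. We are not aware of any earlier example of a solution of \eqref{system} violating \eqref{scalar}.

\begin{oss}
Singular minimizers of local convex functionals have a long history, see \cite{DG,Ne,SY,MS}. In those examples the integrand is built to fit the singular map, and $N\ge3$. Here the functional is prescribed, and only the map can be chosen. Moreover, for $N=1$ the local counterpart of \eqref{energy} is $\int|u'|^p\,dx$, whose minimizers are affine. The phenomenon is therefore a purely nonlocal one.
\end{oss}

\subsection{Main results}
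Local weak solutions are defined in Section \ref{sec:prel}. By convexity, they are the same as local minimizers of \eqref{energy}.

\begin{teo}\label{mainthm}
There exist absolute constants $s_0\in(1/2,1)$ and $C_0>0$ with the following property. For every $s_0<s<1$ there is $p_0(s)$ such that, for every $p\ge p_0(s)$, $N\ge1$ and $m\ge5$, one can find an exponent $\lambda$ with
\begin{equation}\label{range}
\frac{s\,p}{p-1}<\lambda\le\frac{s\,p+C_0\,\sqrt{1-s}}{p-1}<\frac{s\,p}{p-2}<1,
\end{equation}
and a bounded map $u\in C^{\lambda}(\R^N;\R^m)$ such that:
\begin{itemize}
\item[(i)] $u$ is a local weak solution of $(-\Delta_p)^s u=0$ in $\{|x_1|<1\}$;
\item[(ii)] $u$ depends only on $x_1$, it is $C^1$ on $\{x_1\ne0\}$, and
\[
\lim_{x_1\to0}\frac{|u(x)-u(0)|}{|x_1|^\lambda}=1.
\]
\end{itemize}
In particular, $u$ is not $C^\delta$ near any point of $\{x_1=0\}$, for any $\delta>\lambda$.

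More precisely, the integral in \eqref{system} converges absolutely and vanishes at every point of $\{|x_1|<1\}$. For $N=1$ the map $u$ has compact support, and it is the unique minimizer of \eqref{energy} among the maps which agree with it outside $(-1,1)$.
\end{teo}

Thus \eqref{scalar} is false for systems, and so are Lipschitz and $C^{1,\alpha}$ regularity. The singular set can have codimension one.

In order to see how close the example is to the worst case, we pair it with an estimate in the opposite direction. Its proof is the part of the scalar argument of \cite{BL,BDLMS,DKLN} that relies only on monotonicity, and no novelty is claimed for it.

\begin{prop}\label{prop:lower}
Assume $p>2$ and $0<s\,p\le p-2$. For every $m\ge1$, bounded local weak solutions of \eqref{system} in $\Omega$ belong to $C^\delta_{\rm loc}(\Omega;\R^m)$, for every
\[
0<\delta<\frac{s\,p}{p-2}-\frac{N}{p}.
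\]
\end{prop}

\begin{coro}[Almost sharp exponent, $N=1$]\label{coro}
Let $s,p,m$ be as in Theorem \ref{mainthm}. Call $\Theta(s,p,m)$ the supremum of the $\delta$ such that every bounded $\R^m-$valued local weak solution of \eqref{system} in an interval is $C^\delta_{\rm loc}$. Then
\[
-\frac{1-s}{p-1}\le\Theta(s,p,m)-\frac{s\,p}{p-1}\le\frac{C_0\,\sqrt{1-s}}{p-1}.
\]
\end{coro}

For comparison, \eqref{scalar} improves on $s\,p/(p-1)$ by more than $s/(p-1)$. On this scale, the exponent found in \cite{BLS} for the equation is asymptotically the optimal one for the one-dimensional system.

\begin{oss}[What is not covered]
The thresholds $s_0$ and $p_0(s)$ are not computed. Theorem \ref{mainthm} gives no information for $s\le s_0$, for $s\,p\ge p-2$, or for $2\le m\le4$. Since $\lambda>s\,p/(p-1)$, it does not decide whether the result of \cite{BLS} itself holds for systems.
\end{oss}

\subsection{A glimpse of the proof}
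It is enough to take $N=1$ and $m=5$. We first look for a solution in the form of a logarithmic spiral
\begin{equation}\label{spiral}
U(x)=|x|^\lambda\,\Big(\sqrt{a_0},\ \sqrt{a_1}\,e^{i\,\mu_1\log|x|},\ \sqrt{a_2}\,e^{i\,\mu_2\log|x|}\Big)\in\R\times\C^2,\qquad a_0=1-a_1-a_2 .
\end{equation}
For $\lambda>s\,p/(p-1)$ the tail of $U$ diverges, so we subtract from the operator its value at the origin. The resulting system reduces to five real equations for $(a_1,a_2,\mu_1,\mu_2,\lambda)$.

For large $p$, the integral in \eqref{system} only sees the pairs $(x,y)$ for which $|U(x)-U(y)|/|x-y|^s$ is almost maximal. We call them {\it extremal chords}. Very long chords are always almost extremal, and after the subtraction they exert a nonzero force. For the scalar profile $|x|^\lambda$ nothing can balance this force. A spiral, on the other hand, may have extremal chords $(x,e^{\tau}x)$ with $\tau$ finite. We arrange to have exactly two of them, and we use them as counterweights.

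Two features make the five equations solvable. First, the long chords come into play at the logarithmic distance $T=(\log p)/s$. Hence, a change of $\mu_k$ of size $1/T$ rotates their force by an arbitrary angle, and only the moduli of the forces need to be matched. Second, a change of $a_1,a_2$ of size $(\log p)/p$ gives the two extremal chords any prescribed weights. In the limit $p\to\infty$, $s\to1$, we are left with a system which can be solved by hand.

Finally, we cut $U$ off and remove the error by a correction of higher order at the origin. This produces a bounded solution of \eqref{system}.

Several ingredients have ancestors. Spirals were used to produce singularities in \cite{Fr,Mo}. Describing such curves through their chord lengths goes back to \cite{vNS}. The role of maximal H\"older quotients as $p\to\infty$ is known from \cite{CLM}. The last step follows the scheme used in \cite{CHS} to perturb minimal cones.

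\subsection{Plan of the paper}
Section \ref{sec:prel} introduces the renormalized operator and recalls a few classical tools. In Section \ref{sec:chords} we find spirals with two extremal chords. These are used in Section \ref{sec:self}, the core of the paper, to construct the self-similar solution. Theorem \ref{mainthm} is proved in Section \ref{sec:bounded}, and Proposition \ref{prop:lower} and Corollary \ref{coro} in Section \ref{sec:lower}. Two elementary lemmas are postponed to Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We set $J_p(\xi)=|\xi|^{p-2}\,\xi$ for $\xi\in\R^m$, and
\[
u_h(x)=u(x+h),\qquad\delta_h u=u_h-u,\qquad\delta_h^2u=\delta_h(\delta_h u).
\]
In dimension one, we write $K(y)=|y|^{-1-s\,p}$. We identify $\R^5$ with $\R\times\C^2$, and label the three components by $k=0,1,2$.

\begin{defi}
Let $\Omega\subset\R^N$ be open. A map $u\in W^{s,p}_{\rm loc}(\Omega;\R^m)\cap L^\infty(\R^N;\R^m)$ is a {\it local weak solution} of \eqref{system} in $\Omega$ if
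\begin{equation}\label{weak}
\iint_{\R^N\times\R^N}\frac{J_p(u(x)-u(y))\cdot(\varphi(x)-\varphi(y))}{|x-y|^{N+s\,p}}\,dx\,dy=0,
\end{equation}
for every $\varphi\in W^{s,p}(\R^N;\R^m)$ with compact support in $\Omega$.
\end{defi}

\subsection{Weighted spaces}
For $\gamma>0$, let $\X_\gamma$ be the Banach space of even maps $f\in C^1(\R\setminus\{0\};\R^5)$ such that
\[
\|f\|_\gamma:=\sup_{x\ne0}\,|x|^{-\gamma}\,\big(|f(x)|+|x\,f'(x)|\big)<\infty.
\]
We extend them by $f(0)=0$. For $\gamma<1$, they are globally $\gamma-$H\"older continuous. Throughout this subsection we assume
\begin{equation}\label{standing}
p>5,\qquad p\,(1-s)>2,\qquad0<\beta<\lambda<1,\qquad\lambda\,(p-1)=s\,p+\beta.
\end{equation}
For $u\in\X_\lambda$ and $x\neq 0$, we define the {\it renormalized operator}
\[
\RR u(x)=\int_\R\Big[J_p(u(x)-u(y))\,K(x-y)-J_p(-u(y))\,K(y)\Big]\,dy.
\]
If $u$ is also bounded, then $2\,\RR u(x)=(-\Delta_p)^su(x)-(-\Delta_p)^su(0)$. For $j=0,1,2$, we denote by $\RR^{(j)}(u)[f_1,\dots,f_j]$ the $j-$th variation of $\RR$ at $u$, obtained by differentiating the integrand.

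\begin{lm}\label{lm:variations}
Let $j\in\{0,1,2\}$, $u\in\X_\lambda$ and $f_i\in\X_{\lambda+\theta_i}$, where $\theta_i\ge0$ and $\bar\theta:=\sum_i\theta_i<\lambda-\beta$. Then the integral defining $\RR^{(j)}(u)[f_1,\dots,f_j]$ converges absolutely, and
\[
\big\|\RR^{(j)}(u)[f_1,\dots,f_j]\big\|_{\beta+\bar\theta}\le C\,\|u\|_\lambda^{p-1-j}\,\prod_{i=1}^j\|f_i\|_{\lambda+\theta_i},
\]
with $C=C(s,p,\lambda,\bar\theta)$.
\end{lm}

\begin{proof}
We can assume that all the norms on the right-hand side equal $1$. We set
\[
\mathbf u=(u,f_1,\dots,f_j),\qquad\dot{\mathbf u}(x)=x\,\mathbf u'(x),\qquad P(\xi_0,\dots,\xi_j)=D^jJ_p(\xi_0)[\xi_1,\dots,\xi_j].
\]
With the substitution $y=x\,t$, the function to be estimated becomes $|x|^{-s\,p}\int_\R I(x,t)\,dt$, where
\[
\begin{split}
I&=P(\mathbf u(x)-\mathbf u(xt))\,K(1-t)-P(-\mathbf u(xt))\,K(t),\\
x\,\partial_xI&=DP(\mathbf u(x)-\mathbf u(xt))[\dot{\mathbf u}(x)-\dot{\mathbf u}(xt)]\,K(1-t)-DP(-\mathbf u(xt))[-\dot{\mathbf u}(xt)]\,K(t).
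\end{split}
\]
We claim that
\[
|I|+|x\,\partial_xI|\le C\,|x|^{\lambda(p-1)+\bar\theta}\cdot
\begin{cases}
|t|^{\beta-1}+|1-t|^{p-3-s\,p},&\mbox{ if }|t|\le2,\\
|t|^{\beta+\bar\theta-\lambda-1},&\mbox{ if }|t|>2.
\end{cases}
\]
The right-hand side is integrable in $t$ by \eqref{standing}, so the claim implies the lemma. By scaling, it suffices to check it at $x=1$. We use that $|D^iJ_p(\xi)|\le C\,|\xi|^{p-1-i}$ for $i\le4$.

Let $|t|\le2$. The terms containing $K(t)$ are bounded by $C\,|t|^{\lambda(p-1)}K(t)=C\,|t|^{\beta-1}$. Moreover, $|\mathbf u(1)-\mathbf u(t)|\le C\,|1-t|$ and $|\dot{\mathbf u}(1)-\dot{\mathbf u}(t)|\le C$. Thus the other terms are bounded by $C\,|1-t|^{p-2}K(1-t)$.

Let $|t|>2$. Each argument of $P$ and $DP$ is bounded by $C\,|t|^{\lambda+\theta_i}$, with $\theta_0=0$. Removing $\mathbf u(1)$ and $\dot{\mathbf u}(1)$ changes each argument by at most $1$. By the mean value theorem, this changes $P$ and $DP$ by at most $C\,|t|^{\lambda(p-1)+\bar\theta-\lambda}$. Finally, $|K(1-t)-K(t)|\le C\,K(t)/|t|$, and $\lambda<1$. The claim follows.
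\end{proof}

\subsection{Known results}\label{sec:known}
The first tool is a consequence of the homotopy invariance of Brouwer's degree.

\begin{lm}\label{lm:degree}
Let $\mathcal F$ be a $C^1$ map from a neighborhood of $X_*\in\R^l$ to $\R^l$, with $\mathcal F(X_*)=0$ and $D\mathcal F(X_*)$ invertible. For every sufficiently small closed ball $\mathcal B$ centered at $X_*$, there is $\eta>0$ such that every continuous map $\mathcal G$ with $\sup_{\mathcal B}|\mathcal G-\mathcal F|<\eta$ has a zero in $\mathcal B$.
\end{lm}

The second is Wiener's lemma, see \cite[Chapter VIII]{Ka}. The matrix version follows from the scalar one by Cramer's rule.

\begin{lm}\label{lm:wiener}
Let $\Lambda$ be an invertible matrix and let $G\in L^1(\R)$ be matrix valued. Suppose that $\Lambda-\int e^{i\,\omega\,\sigma}G(\sigma)\,d\sigma$ is invertible for every $\omega\in\R$. Then the operator
\[
V\mapsto\Lambda\,V-\int_\R G(\sigma)\,V(\cdot+\sigma)\,d\sigma
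\]
has an inverse of the same form. In particular, it is an isomorphism of $C^1_b(\R)$, the space of bounded $C^1$ maps with bounded derivative.
\end{lm}

In Section \ref{sec:lower} only, we use three standard facts. Here $B'\Subset B$ are balls, $0<\theta<1$, $f\in L^p(B)$, and the estimates are meant for small $|h|$.
\begin{itemize}
\item[(a)] $\|\delta_hf\|_{L^p(B')}\le C\,|h|^s\,\|f\|_{W^{s,p}(B)}$, see \cite[Proposition 2.6]{BL}.
\item[(b)] If $\|\delta^2_hf\|_{L^p}=O(|h|^\theta)$ locally in $B$, then $\|\delta_hf\|_{L^p}=O(|h|^\theta)$ locally in $B$, see \cite[Lemma 2.6]{BLS}.
\item[(c)] If $\|\delta_hf\|_{L^p}=O(|h|^\theta)$ locally in $B$, then $f\in C^\delta_{\rm loc}(B)$ for $0<\delta<\theta-N/p$, see \cite[Theorem 2.8]{BLS}.
\end{itemize}

\section{Spirals with two extremal chords}\label{sec:chords}

For $a=(a_1,a_2)$, $\mu=(\mu_1,\mu_2)$ and $\tau>0$, we set
\[
E_{a,\mu}(\tau)=\sum_{k=1}^2a_k\,(1-\cos\mu_k\tau),\qquad g_s(\tau)=\frac12\left(2\sinh\frac\tau2\right)^{2s}+1-\cosh s\tau .
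\]
The map \eqref{spiral} satisfies
\begin{equation}\label{chord}
|U(e^\tau)-U(1)|^2=e^{2\lambda\tau}\,\Big(1-2\,(1-E_{a,\mu}(\tau))\,e^{-\lambda\tau}+e^{-2\lambda\tau}\Big).
\end{equation}
For $\lambda=s$, this gives
\begin{equation}\label{quotient}
\frac{|U(e^\tau)-U(1)|^2}{(e^\tau-1)^{2s}}=1-2\,\frac{g_s(\tau)-E_{a,\mu}(\tau)}{(2\sinh(\tau/2))^{2s}}.
\end{equation}
We want $E_{a,\mu}$ to touch $g_s$ from below at exactly two positive points. As $s\to1$, a rescaled version of $g_s$ becomes linear, so we start from this model.

\begin{lm}[The model problem]\label{lm:model}
There exist $n>1$, $\alpha_1,\alpha_2>0$ and $0<r_1<r_2$ with the following properties, where $n_1=1$, $n_2=n$ and $d=(r_2-r_1)/2$:
\begin{itemize}
\item[(i)] the function $H(r)=r-\sum_{k=1}^2\alpha_k\,(1-\cos n_kr)$ is positive on $(0,\infty)\setminus\{r_1,r_2\}$, and $H(r_j)=0<H''(r_j)$ for $j=1,2$;
\item[(ii)] the matrix $(1-\cos n_kr_j)_{j,k=1,2}$ is invertible;
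\item[(iii)] $n\,d=\pi/2$ and $n\sin d>1$.
\end{itemize}
\end{lm}

\begin{proof}
{\bf Step 1: One frequency.} The convex function $\tan(r/2)-r$ has a unique zero $r_*$ in $(0,\pi)$. It is simple, and $r_*>\pi/2$. On $(0,\pi)$, the derivative of $(1-\cos r)/r$ has the sign of $r-\tan(r/2)$. On $[\pi,\infty)$, this quotient is maximal at $\pi$. Thus $r_*$ is its only maximum point on $(0,\infty)$. It follows that
\[
H_*(r)=r-\frac{1-\cos r}{\sin r_*}
\]
is positive on $(0,\infty)\setminus\{r_*\}$, and that $H_*(r_*)=0$ and $H_*''(r_*)=\kappa:=-\cot r_*>0$.

\smallskip\noindent
{\bf Step 2: Splitting the contact point.} For small $d>0$, we set $n=\pi/(2d)$, $r_1=\bar r-d$ and $r_2=\bar r+d$, with $\bar r$ to be chosen. Suppose that
\begin{equation}\label{phase}
n\,\bar r-\psi\in2\pi\mathbb Z.
\end{equation}
Then $\cos nr_1=-\cos nr_2=\sin\psi$ and $\sin nr_2=-\sin nr_1=\cos\psi$. By taking sums and differences, the four conditions $H(r_j)=H'(r_j)=0$ become
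\begin{equation}\label{amplitudes}
\alpha_1=\frac1{\sin\bar r\,\cos d},\qquad\alpha_2\,e^{i\psi}=d^2\left(-\frac2\pi\,\cot\bar r\ \frac{\tan d}{d}+i\,\frac{d-\tan d}{d^2}\right),
\end{equation}
and
\begin{equation}\label{center}
\bar r+\cot\bar r-\alpha_1-\alpha_2=0.
\end{equation}
The bracket in \eqref{amplitudes} is smooth near $(\bar r,d)=(r_*,0)$, where it equals $2\kappa/\pi>0$. We use \eqref{amplitudes} to define $\alpha_1,\alpha_2,\psi$ as smooth functions of $(\bar r,d)$, with $\psi(r_*,0)=0$. Equation \eqref{center} then reads $\bar r-\tan(\bar r/2)=O(d^2)$. By the implicit function theorem, it has a smooth solution $\bar r(d)=r_*+O(d^2)$. Along this solution, $n\,\bar r-\psi$ is continuous and diverges as $d\searrow0$. Hence \eqref{phase} holds for a sequence of values of $d$ tending to $0$. From now on, $d$ belongs to this sequence, so that $H(r_j)=H'(r_j)=0$.

\smallskip\noindent
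{\bf Step 3: Positivity.} We have $\alpha_1=1/\sin r_*+O(d^2)$ and $n^2\,\alpha_2\to\pi\,\kappa/2$. The function $G_d(y)=n^2\,H(\bar r+y/n)$ vanishes together with its derivative at $y=\pm\pi/2$, and
\[
G_d''(y)=-\alpha_1\cos(\bar r+y/n)-n^2\,\alpha_2\cos(\psi+y)\longrightarrow\kappa\left(1-\frac\pi2\cos y\right),
\]
locally uniformly. Therefore $G_d$ converges in $C^2_{\rm loc}(\R)$ to
\[
\kappa\left(\frac{y^2}2+\frac\pi2\cos y-\frac{\pi^2}8\right).
\]
This function is positive except at $\pm\pi/2$, where its second derivative equals $\kappa$. Thus for every fixed $Y$ and for $d$ small, the assertions in (i) hold on $\{|r-\bar r|\le Y/n\}$.

Since $\alpha_1+n^2\alpha_2$ is bounded, we have $H(r)\ge r-C\,r^2>0$ on an interval $(0,c_0]$ independent of $d$. For $r\ge c_0$, we have
\[
H(r)\ge H_*(r)-C\,d^2\ge c\,\min\{|r-r_*|^2,1\}-C\,d^2.
\]
If $Y$ is a large constant and $d$ is small, this is positive for $|r-\bar r|\ge Y/n$. This proves (i).

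\smallskip\noindent
{\bf Step 4: Conclusion.} The determinant of the matrix in (ii) equals
\[
2\,(1-\cos\bar r\,\cos d)\,\sin\psi-2\,\sin\bar r\,\sin d.
\]
It is negative, because $\alpha_2\sin\psi=d-\tan d<0$. Finally, $n\sin d\to\pi/2>1$. Any sufficiently small $d$ in our sequence will do.
\end{proof}

The numbers $n,\alpha_k,r_j,d$ are now fixed once and for all. We also set $n_0=0$, and
\[
\eps=\sqrt{1-s}.
\]

\begin{prop}\label{prop:contact}
For $s$ close enough to $1$, let $\bar\mu=(\eps,\,n\,\eps)$. There exist $\bar a\in(0,\infty)^2$ and $0<\tau_1<\tau_2$ such that:
\begin{itemize}
\item[(i)] $g_s-E_{\bar a,\bar\mu}$ is positive on $(0,\infty)\setminus\{\tau_1,\tau_2\}$, and it vanishes at $\tau_1,\tau_2$ with positive second derivative;
\item[(ii)] the matrix $(1-\cos\bar\mu_k\tau_j)_{j,k=1,2}$ is invertible;
\item[(iii)] $\bar a_k/\eps\to\alpha_k$ and $\eps\,\tau_j\to r_j$, as $s\to1$.
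\end{itemize}
\end{prop}

\begin{proof}
By \eqref{gexp}, the function $\eps^{-1}g_s(r/\eps)$ converges to $r$ in $C^2_{\rm loc}(0,\infty)$, as $s\to1$. We set
\[
H_\eps(r;\alpha')=\eps^{-1}\,g_s(r/\eps)-\sum_{k=1}^2\alpha'_k\,(1-\cos n_kr),
\]
and consider the four equations $H_\eps(r'_j;\alpha')=\partial_rH_\eps(r'_j;\alpha')=0$ in the unknowns $(\alpha',r')$. The limit system has the solution $(\alpha,r)$. Its Jacobian there is block triangular, and it is invertible by Lemma \ref{lm:model} (i) and (ii). By Lemma \ref{lm:degree}, there are solutions $(\alpha',r')$ converging to $(\alpha,r)$ as $s\to1$. We take $\bar a=\eps\,\alpha'$ and $\tau_j=r_j'/\eps$. Then (ii) and (iii) hold. Moreover, for any fixed $0<c<r_1<r_2<R$, the $C^2$ convergence gives (i) on $[c/\eps,R/\eps]$, for $s$ close to $1$.

For the remaining values of $\tau$, we compare \eqref{glow} with the obvious bounds for $E_{\bar a,\bar\mu}$:
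\[
g_s(\tau)\ge\frac18\,\min\{\eps^2\tau,1\}\,\min\{\tau,1\},\qquad E_{\bar a,\bar\mu}(\tau)\le C\,\min\{\eps^3\tau^2,\,\eps\}.
\]
For $\tau\le c/\eps$ we get $E_{\bar a,\bar\mu}/g_s\le C\max\{c,\eps\}$. For $\tau\ge R/\eps$ we get $E_{\bar a,\bar\mu}/g_s\le C\max\{1/R,\eps\}$. Both are less than $1$, if $c$ is small, $R$ is large and $s$ is close to $1$.
\end{proof}

\section{Singular solutions: the self-similar case}\label{sec:self}

\subsection{Reduction to five equations}
Let $U$ be as in \eqref{spiral}, with $a_0,a_1,a_2>0$, and assume \eqref{standing}. Then $U\in\X_\lambda$. We set $\mu_0=0$, and denote by $Q(\tau)$ the rotation of $\R\times\C^2$ which multiplies the $k-$th component by $e^{i\mu_k\tau}$. Then
\begin{equation}\label{equivariance}
U(\pm e^\tau\,t)=e^{\lambda\tau}\,Q(\tau)\,U(t),\qquad\mbox{ and thus }\qquad\RR U(\pm e^\tau)=e^{\beta\tau}\,Q(\tau)\,\RR U(1).
\end{equation}
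We introduce the weights
\[
W_\pm(\tau)=\frac{\big(1-2\,(1-E_{a,\mu}(\tau))\,e^{-\lambda\tau}+e^{-2\lambda\tau}\big)^{\frac{p-2}2}}{|1\mp e^{-\tau}|^{1+s\,p}},
\]
as well as
\[
\nu_k=\beta+i\,\mu_k,\qquad Z_k(\tau)=\big(1-e^{-(\lambda+i\mu_k)\tau}\big)\,\big(1-e^{-(1+\nu_k)\tau}\big).
\]
Observe that
\begin{equation}\label{Z}
|Z_k(\tau)-1|\le3\,e^{-\lambda\tau},\qquad\mbox{ for }\tau>0.
\end{equation}

\begin{lm}\label{lm:reduction}
The $k-$th component of $\RR U(1)$ equals $-\sqrt{a_k}\,\chi_k$, where for every $T>0$
\begin{equation}\label{chi}
\chi_k=\sum_\pm\int_0^\infty\Big(W_\pm(\tau)\,Z_k(\tau)-1_{(T,\infty)}(\tau)\Big)\,e^{\nu_k\tau}\,d\tau-2\,\frac{e^{\nu_kT}}{\nu_k}.
\end{equation}
In particular, $\RR U\equiv0$ if and only if $(\chi_0,\chi_1,\chi_2)\in\R\times\C^2$ vanishes.
\end{lm}

\begin{proof}
We substitute $y=\pm e^\tau$ in the definition of $\RR U(1)$. By \eqref{chord} and \eqref{standing}, we get
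\[
\chi_k=\sum_\pm\int_\R\Big[W_\pm(\tau)\,\big(e^{i\mu_k\tau}-e^{-\lambda\tau}\big)-e^{i\mu_k\tau}\Big]\,e^{\beta\tau}\,d\tau.
\]
Since $E_{a,\mu}$ is even, we have $W_\pm(-\tau)=e^{(\beta-\lambda-1)\tau}\,W_\pm(\tau)$. We use this to move the terms containing $W_\pm$ from $\tau<0$ to $\tau>0$. The coefficient of $W_\pm(\tau)$ becomes
\[
e^{\nu_k\tau}-e^{(\beta-\lambda)\tau}+e^{-(1+\lambda+i\mu_k)\tau}-e^{-\tau}=Z_k(\tau)\,e^{\nu_k\tau}.
\]
To conclude, we use that $\int_{-\infty}^Te^{\nu_k\tau}\,d\tau=e^{\nu_kT}/\nu_k$.
\end{proof}

\subsection{The limit system}
For $X=(w_1,w_2,b,\vartheta_1,\vartheta_2)\in(0,\infty)^3\times\R^2$, we set $\vartheta_0=0$ and define $\mathcal F(X)\in\R\times\C^2$ by
\[
\mathcal F_k(X)=w_1\,e^{i\,n_kr_1}+w_2\,e^{i\,n_kr_2}-\frac{e^{i\,\vartheta_k}}{b+i\,n_k},\qquad k=0,1,2.
\]
The first two terms will come from the two extremal chords, and the last one from the long chords. With a single chord there would be no zeros, because $|b+i\,n_k|>b$ for $k\ne0$.

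\begin{lm}\label{lm:limit}
The map $\mathcal F$ has a zero $X_*$ at which $D\mathcal F$ is invertible.
\end{lm}

\begin{proof}
We have
\[
|w_1\,e^{i\,n_kr_1}+w_2\,e^{i\,n_kr_2}|^2=(w_1+w_2)^2-4\,w_1w_2\,\sin^2(n_kd).
\]
We set $A=4\,w_1w_2\,b^2$ and recall that $n\,d=\pi/2$. The equation $\mathcal F_0=0$, together with the equality of the moduli in $\mathcal F_1=\mathcal F_2=0$, amounts to
\begin{equation}\label{moduli}
(w_1+w_2)\,b=1,\qquad A\,(b^2+1)\,\sin^2d=1,\qquad A\,(b^2+n^2)=n^2.
\end{equation}
Since $n\sin d>1$, this is solved by
\[
b^2=\frac{n^2\cos^2d}{n^2\sin^2d-1},\qquad A=\frac{n^2}{b^2+n^2}\in(0,1),\qquad w_{1,2}=\frac{1\pm\sqrt{1-A}}{2\,b}.
\]
We then choose $\vartheta_1,\vartheta_2$ so that the arguments agree as well. This gives $X_*$.

Let $\dot X$ be in the kernel of $D\mathcal F(X_*)$. Then \eqref{moduli} is preserved to first order along $\dot X$. The last two equations give
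\[
\frac{\dot A}{A}+\frac{2\,b\,\dot b}{b^2+1}=0=\frac{\dot A}{A}+\frac{2\,b\,\dot b}{b^2+n^2},
\]
so $\dot A=\dot b=0$. Then $w_1+w_2$ and $w_1w_2$ are stationary. As $w_1\ne w_2$, we get $\dot w_1=\dot w_2=0$. Finally, $\dot\vartheta_1=\dot\vartheta_2=0$ follows from the definition of $\mathcal F$.
\end{proof}

\subsection{Existence}

\begin{teo}[Self-similar solution]\label{teo:self}
There exist $s_0\in(1/2,1)$ and $C_0>0$ with the following property. For $s_0<s<1$ and $p\ge p_0(s)$, there is a map $U$ of the form \eqref{spiral}, with $a_0,a_1,a_2>0$, such that \eqref{standing} holds,
\[
0<\beta\le C_0\,\sqrt{1-s}\le\frac14\qquad\mbox{ and }\qquad\RR U\equiv0.
\]
\end{teo}

\begin{proof}
We apply Lemma \ref{lm:degree} to $\mathcal F$ at $X_*$. This gives a closed ball $\mathcal B\subset(0,\infty)^3\times\R^2$ and a number $\eta>0$, both absolute. We set $C_0=\max_{\mathcal B}b$. We fix $s>1/2$ so close to $1$ that Proposition \ref{prop:contact} applies, $C_0\,\eps\le1/4$ and $\bar a_1+\bar a_2<1/8$. One more restriction on $s$ will appear in Step 5.

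The symbols $o(\cdot)$ and $O(\cdot)$ refer to $p\to\infty$. They are uniform in $X\in\mathcal B$, but may depend on $s$. The constants $C_1,C_2$ are absolute.

\smallskip\noindent
{\bf Step 1: Choice of the parameters.} For $X\in\mathcal B$, we set
\[
\beta=\eps\,b,\qquad\lambda=\frac{s\,p+\beta}{p-1},\qquad T=\frac{\log p}{s},\qquad\mu_k=\frac1T\left(\vartheta_k+2\pi\left\lfloor\frac{\bar\mu_k\,T}{2\pi}\right\rfloor\right),\quad k=1,2.
\]
Then \eqref{standing} holds for large $p$, and
\begin{equation}\label{choices}
s<\lambda=s+O(1/p),\qquad\mu_k=\bar\mu_k+o(1),\qquad e^{i\mu_kT}=e^{i\vartheta_k},\qquad e^{-\beta T}=o(1).
\end{equation}
In order to choose $a$, we write for $\tau>0$
\begin{equation}\label{WL}
W_+(\tau)=\frac{e^{(p-2)\,L(\tau)}}{(1-e^{-\tau})^{1+2s}},\qquad W_-(\tau)=W_+(\tau)\left(\tanh\frac\tau2\right)^{1+s\,p},
\end{equation}
where
\[
L(\tau)=L(\tau;a,\mu,\lambda)=\frac12\,\log\frac{1-2\,(1-E_{a,\mu}(\tau))\,e^{-\lambda\tau}+e^{-2\lambda\tau}}{(1-e^{-\tau})^{2s}}.
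\]
Let $\bar L=L(\,\cdot\,;\bar a,\bar\mu,s)$. By \eqref{quotient} and Proposition \ref{prop:contact}, $\bar L$ is negative on $(0,\infty)\setminus\{\tau_1,\tau_2\}$, and $\bar L(\tau_j)=0>\bar L''(\tau_j)$. We fix disjoint compact intervals $I_j\subset(0,\infty)$, centered at $\tau_j$, on which $\bar L''<0$.

For $(a,\mu,\lambda)$ near $(\bar a,\bar\mu,s)$, the function $L$ has a unique maximum point in $I_j$, which is interior and nondegenerate. The maximum value $L_j(a,\mu,\lambda)$ is thus smooth, and
\[
\frac{\partial L_j}{\partial a_k}(\bar a,\bar\mu,s)=\frac{1-\cos\bar\mu_k\tau_j}{(2\sinh(\tau_j/2))^{2s}}.
\]
This matrix is invertible, by Proposition \ref{prop:contact} (ii). By the implicit function theorem, we can prescribe small values $L_j=\ell_j$ through a continuous choice of $a=a(\ell,\mu,\lambda)$, with $a(0,\bar\mu,s)=\bar a$. We define $\ell_j$ by
\begin{equation}\label{heights}
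\frac{c_j}{\sqrt p}\,e^{(p-2)\,\ell_j}\,e^{\beta\tau_j}=\frac{2\,w_j}{\eps}\,e^{\beta T},\qquad\mbox{ where }\ c_j=\frac{\sqrt{2\pi/|\bar L''(\tau_j)|}}{(1-e^{-\tau_j})^{1+2s}}.
\end{equation}
Then $\ell_j=O((\log p)/p)$. Hence this choice is admissible for large $p$, and $a=\bar a+o(1)$.

All the parameters depend continuously on $X$. By dominated convergence, so does
\[
\mathcal G(X):=\frac\eps2\,e^{-\beta T}\,(\chi_0,\chi_1,\chi_2).
\]
We now estimate the integral in \eqref{chi}, by dividing $(0,\infty)$ into three regions.

\smallskip\noindent
{\bf Step 2: The long chords.} For large $p$ we have $1/2\le1-E_{a,\mu}\le1$ and $1/2<\lambda\le(1+s)/2$. For $\tau\ge1$, Taylor's formula gives
\[
\Big|\log W_\pm(\tau)+(p-2)\,(1-E_{a,\mu}(\tau))\,e^{-\lambda\tau}\Big|\le C_1\,p\,\big(e^{-2\lambda\tau}+e^{-\tau}\big).
\]
We can thus find $\tau_0>\max I_2$, depending only on $s$, such that
\[
-2\,p\,e^{-\lambda\tau}\le\log W_\pm(\tau)\le-\frac14\,p\,e^{-\lambda\tau},\qquad\mbox{ for }\tau\ge\tau_0.
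\]
By \eqref{choices}, we have $1/2\le p\,e^{-\lambda T}\le1$ for large $p$. For $\tau=T+\sigma\ge\tau_0$, we obtain
\[
W_\pm(\tau)\le\exp\left(-\frac{e^{-\sigma/2}}8\right)\ \mbox{ if }\sigma\le0,\qquad0\le1-W_\pm(\tau)\le2\,e^{-\sigma/2}\ \mbox{ if }\sigma>0.
\]
Since $\beta\le1/4$, these bounds and \eqref{Z} yield
\begin{equation}\label{far}
\sum_\pm\int_{\tau_0}^\infty\big|W_\pm\,Z_k-1_{(T,\infty)}\big|\,e^{\beta\tau}\,d\tau\le C_2\,e^{\beta T}.
\end{equation}

\smallskip\noindent
{\bf Step 3: The extremal chords.} We have $L\to\bar L$ in $C^2(I_j)$, and $\max_{I_j}L=\ell_j$. Moreover, the functions $Z_k\,e^{\nu_k\tau}$ are uniformly bounded and uniformly Lipschitz on $I_j$. By Laplace's method and \eqref{heights},
\begin{equation}\label{spikes}
\begin{split}
\int_{I_j}W_+\,Z_k\,e^{\nu_k\tau}\,d\tau&=\frac{c_j}{\sqrt p}\,e^{(p-2)\,\ell_j}\,\Big(Z_k(\tau_j)\,e^{\nu_k\tau_j}+o(1)\Big)\\
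&=\frac2\eps\,e^{\beta T}\,\Big(w_j\,Z_k(\tau_j)\,e^{i\,n_k\,\eps\,\tau_j}+o(1)\Big).
\end{split}
\end{equation}
On $I_j$, the weight $W_+$ is bounded by a fixed power of $p$. Thus $W_-=o(1)$ there, by \eqref{WL}.

\smallskip\noindent
{\bf Step 4: The remaining chords.} Let $S=(0,\tau_0]\setminus(I_1\cup I_2)$. The numerator in the definition of $L$ equals $(1-e^{-\lambda\tau})^2+2\,E_{a,\mu}(\tau)\,e^{-\lambda\tau}$. Hence
\[
e^{L(\tau)}\le C\,\tau^{1-s}\qquad\mbox{ on }S,
\]
with $C$ independent of $p$ and $X$. Away from the origin, $L\to\bar L$ uniformly on $S$. It follows that $e^L\le q_0$ on $S$ for large $p$, with $q_0<1$ depending only on $s$. Setting $l=3/(1-s)$, we get from \eqref{WL}
\begin{equation}\label{rest}
W_-\le W_+\le C\,q_0^{\,p-2-l}\,\tau^{(1-s)\,l-1-2s}=o(1),\qquad\mbox{ uniformly on }S.
\end{equation}

\smallskip\noindent
{\bf Step 5: Conclusion.} By \eqref{choices}, the last term of \eqref{chi} contributes to $\mathcal G_k$ the amount
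\[
-\frac{\eps\,e^{i\mu_kT}}{\nu_k}=-\frac{e^{i\vartheta_k}}{b+i\,n_k}+o(1).
\]
We combine this with \eqref{far}, \eqref{spikes}, \eqref{rest} and \eqref{Z}. This gives
\[
\limsup_{p\to\infty}\ \sup_{\mathcal B}|\mathcal G-\mathcal F|\le C\,\Big(\eps+e^{-s\,\tau_1}+|\eps\,\tau_1-r_1|+|\eps\,\tau_2-r_2|\Big),
\]
with an absolute constant $C$. By Proposition \ref{prop:contact} (iii), the right-hand side tends to $0$ as $s\to1$. We choose $s_0$ so that it is less than $\eta$ for $s>s_0$. Then for $p\ge p_0(s)$, the map $\mathcal G$ has a zero in $\mathcal B$. By Lemma \ref{lm:reduction}, the corresponding $U$ satisfies $\RR U\equiv0$.
\end{proof}

\section{Singular solutions: the bounded case}\label{sec:bounded}

In this section $s$, $p$ and $U$ are fixed as in Theorem \ref{teo:self}, and all constants may depend on them. The map $U$ is not yet a solution of \eqref{system}, since it grows too fast at infinity. In order to correct it, we first invert the linearized operator $\LL=\RR^{(1)}(U)$. This is given by
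\[
\LL v(x)=\int_\R\Big[DJ_p(U(x)-U(y))\,(v(x)-v(y))\,K(x-y)+DJ_p(U(y))\,v(y)\,K(y)\Big]\,dy.
\]

\begin{lm}[Linearized operator]\label{lm:linear}
There exists $0<\theta<(\lambda-\beta)/2$ such that $\LL:\X_{\lambda+\theta}\to\X_{\beta+\theta}$ is an isomorphism.
\end{lm}

\begin{proof}
For every $\gamma>0$, the formula $v(\pm e^\tau)=e^{\gamma\tau}\,Q(\tau)\,V(\tau)$ identifies $\X_\gamma$ with $C^1_b(\R;\R^5)$. We use it with $\gamma=\lambda+\theta$. By \eqref{equivariance}, and since $J_p$ commutes with rotations, we find
\[
\LL v(\pm e^\tau)=e^{(\beta+\theta)\tau}\,Q(\tau)\left[\Lambda\,V(\tau)-\int_\R e^{\theta\sigma}\,G(\sigma)\,V(\tau+\sigma)\,d\sigma\right],
\]
where
\[
\begin{split}
\Lambda&=\int_\R DJ_p(U(1)-U(y))\,K(1-y)\,dy,\\
G(\sigma)&=e^{(1+\lambda)\sigma}\,\sum_\pm\Big[DJ_p(U(1)-U(e^\sigma))\,K(1\mp e^\sigma)-DJ_p(U(e^\sigma))\,K(e^\sigma)\Big]\,Q(\sigma).
\end{split}
\]
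The integral defining $\Lambda$ converges at $y=1$ because $p\,(1-s)>2$, and at infinity because $\lambda\,(p-2)-s\,p=\beta-\lambda<0$. Since $DJ_p(\xi)\ge|\xi|^{p-2}\,\mathrm{Id}$, the matrix $\Lambda$ is positive definite. As in Lemma \ref{lm:variations}, the kernel $G$ is locally integrable and
\[
|G(\sigma)|\le C\,e^{(\beta-\lambda)\sigma}\ \mbox{ for }\sigma\ge1,\qquad|G(\sigma)|\le C\,e^{\beta\sigma}\ \mbox{ for }\sigma\le-1.
\]
Therefore the symbol $M(z)=\Lambda-\int e^{z\sigma}G(\sigma)\,d\sigma$ is holomorphic for $-\beta<\mathrm{Re}\,z<\lambda-\beta$. By the Riemann--Lebesgue lemma, $M(z)\to\Lambda$ as $|\mathrm{Im}\,z|\to\infty$, uniformly in the strip $0\le\mathrm{Re}\,z\le(\lambda-\beta)/2$. Hence $\det M$ has only finitely many zeros in this strip. We choose $\theta$ so that none of them lies on the line $\mathrm{Re}\,z=\theta$, and apply Lemma \ref{lm:wiener}. The inverse preserves real maps, because $\Lambda$ and $G$ are real.
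\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The inequalities \eqref{range} follow from Theorem \ref{teo:self} and \eqref{standing}. We first take $N=1$ and $m=5$.

\smallskip\noindent
{\bf Step 1: Cutting off.} We fix two even functions $\zeta,\zeta_1\in C_0^\infty(\R;[0,1])$. The first equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The second is not identically zero, and is supported in $\{3\le|y|\le4\}$. For $v\in\X_{\lambda+\theta}$, we set
\[
u_v=\zeta\,(U+v)+\zeta_1\,\xi(v),
\]
where $\xi(v)\in\R^5$ is determined by
\begin{equation}\label{xi}
J_p(\xi(v))\,\int_\R\zeta_1^{p-1}\,K\,dy=-\int_\R\zeta^{p-1}\,J_p(U+v)\,K\,dy.
\end{equation}
The right-hand side of \eqref{xi} is finite since $\beta>0$, and it is locally Lipschitz in $v$. It does not vanish at $v=0$, because its component of index $0$ is $-\sqrt{a_0}\int\zeta^{p-1}|y|^{\beta-1}dy$. As $J_p^{-1}$ is smooth away from the origin, $\xi$ is Lipschitz on a small closed ball $\mathcal V\subset\X_{\lambda+\theta}$ centered at $0$.

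The map $u_v$ has compact support and belongs to $\X_\lambda$. By \eqref{xi}, we have $\int J_p(u_v)\,K\,dy=0$. Thus
\begin{equation}\label{true}
(-\Delta_p)^su_v(0)=0\qquad\mbox{ and }\qquad(-\Delta_p)^su_v(x)=2\,\RR u_v(x)\quad\mbox{ for }x\ne0.
\end{equation}

\smallskip\noindent
{\bf Step 2: The error is of higher order.} We claim that
\[
\mathcal N(v):=\RR u_v-\LL v
\]
is bounded and Lipschitz from $\mathcal V$ to $\X_{\beta+2\theta}$. Let $f_v=u_v-U$. Since $\RR U=0$, we can write
\[
\mathcal N(v)=\mathcal Q(f_v)+\LL(f_v-v),\qquad\mbox{ where }\ \mathcal Q(f)=\RR(U+f)-\RR U-\LL f.
\]
The function $f_v-v=(\zeta-1)\,(U+v)+\zeta_1\,\xi(v)$ vanishes on $[-1,1]$. Hence $v\mapsto f_v-v$ is bounded and Lipschitz from $\mathcal V$ to $\X_{\lambda+2\theta}$. As $2\theta<\lambda-\beta$, Lemma \ref{lm:variations} with $j=1$ proves the claim for the term $\LL(f_v-v)$.

Next, $f_v=(\zeta-1)\,U+\zeta\,v+\zeta_1\,\xi(v)$, so $v\mapsto f_v$ is bounded and Lipschitz from $\mathcal V$ to $\X_\lambda\cap\X_{\lambda+\theta}$. Take $f,g$ in a bounded subset of this space, and set $g_t=g+t\,(f-g)$. By applying the fundamental theorem of calculus twice to the integrand, we get
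\[
\mathcal Q(f)-\mathcal Q(g)=\int_0^1\!\!\int_0^1\RR^{(2)}(U+t'\,g_t)[g_t,\,f-g]\,dt'\,dt.
\]
Lemma \ref{lm:variations} with $j=2$ justifies the exchange of the integrals, and gives
\[
\|\mathcal Q(f)-\mathcal Q(g)\|_{\beta+2\theta}\le C\,\|f-g\|_{\lambda+\theta}.
\]
Since $\mathcal Q(0)=0$, the claim follows.

\smallskip\noindent
{\bf Step 3: Fixed point.} For $0<\rho<1$ and $F\in\X_{\beta+2\theta}$, we have
\[
\|\zeta(\cdot/\rho)\,F\|_{\beta+\theta}\le C\,\rho^\theta\,\|F\|_{\beta+2\theta}.
\]
By Lemma \ref{lm:linear} and Step 2, for $\rho$ small enough the map
\[
v\mapsto-\LL^{-1}\big(\zeta(\cdot/\rho)\,\mathcal N(v)\big)
\]
is a contraction of $\mathcal V$ into itself. Its fixed point satisfies $\RR u_v=\LL v+\mathcal N(v)=0$ for $0<|x|<\rho$. By \eqref{true}, we obtain $(-\Delta_p)^su_v=0$ at every point of $(-\rho,\rho)$. Moreover, $|u_v(x)|=|x|^\lambda+O(|x|^{\lambda+\theta})$ as $x\to0$. Thus
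\[
u(x)=\rho^{-\lambda}\,u_v(\rho\,x)
\]
satisfies (ii), and solves \eqref{system} pointwise in $(-1,1)$.

\smallskip\noindent
{\bf Step 4: Conclusion.} For general $N$ and $m\ge5$, we regard $u$ as a function of $x_1$ with values in $\R^5\times\{0\}\subset\R^m$. It is bounded and $\lambda-$H\"older continuous, with $\lambda>s$. Hence $u\in W^{s,p}_{\rm loc}(\R^N;\R^m)$, and
\[
\frac{|u(x)-u(y)|^{p-1}}{|x-y|^{N+s\,p}}\le C\,\min\big\{|x-y|^{\beta-N},\ |x-y|^{-N-s\,p}\big\}.
\]
The integral in \eqref{system} thus converges absolutely, with a bound independent of $x$. It vanishes for $|x_1|<1$, because
\[
\int_{\R^{N-1}}\frac{dz'}{(z_1^2+|z'|^2)^{\frac{N+sp}2}}=c(N,s,p)\,K(z_1).
\]
By Fubini's theorem, \eqref{weak} holds for every compactly supported $\varphi\in W^{s,p}(\R^N;\R^m)$ which vanishes outside $\{|x_1|<1\}$. This proves (i). For $N=1$ we have $u\in W^{s,p}(\R;\R^m)$, and the minimality follows from \eqref{weak} by strict convexity.
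\end{proof}

\section{Almost sharpness in dimension one}\label{sec:lower}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We take concentric balls $B''\Subset B'\Subset B\Subset\Omega$ and a cut-off function $\zeta\in C^\infty_0(B')$, with $\zeta=1$ on $B''$. For small $|h|$, we set $v=\delta_hu$ and
\[
Df=f(x)-f(y),\qquad F=J_p(Du_h)-J_p(Du),\qquad\Gamma=|Du_h|+|Du|,\qquad d\omega=\frac{dx\,dy}{|x-y|^{N+s\,p}}.
\]
The constants may depend on $u$ and on the balls, but not on $h$. We subtract the equations of $u_h$ and $u$, and test with $\zeta^2v$. This gives
\begin{equation}\label{tested}
\iint_{B\times B}F\cdot D(\zeta^2v)\,d\omega=-2\iint_{B'\times(\R^N\setminus B)}F\cdot\zeta(x)^2\,v(x)\,d\omega.
\end{equation}
By Lemma \ref{lm:J}, Young's inequality and $\Gamma\ge|Dv|$,
\[
F\cdot D(\zeta^2v)\ge\frac1C\,\big(\zeta(x)^2+\zeta(y)^2\big)\,|Dv|^p-C\,\Gamma^{p-2}\,|D\zeta|^2\,\big(|v(x)|^2+|v(y)|^2\big).
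\]
We apply H\"older's inequality with exponents $p/(p-2)$ and $p/2$. Since $u\in W^{s,p}_{\rm loc}(\Omega)$, the integral of the last term over $B\times B$ is at most $C\,\|v\|^2_{L^p(B)}$. For the right-hand side of \eqref{tested}, we observe that
\[
\left|\int_{\R^N\setminus B}\frac{F}{|x-y|^{N+s\,p}}\,dy\right|\le C\,\big(|v(x)|+|h|\big),\qquad\mbox{ for }x\in B'.
\]
Indeed, $u$ is bounded, so replacing $u_h(x)$ by $u(x)$ in $J_p(Du_h)$ costs $C\,|v(x)|$. The change of variable $y\mapsto y-h$ in that term then modifies the kernel and the domain by $O(|h|)$. Altogether,
\[
[\delta_hu]^p_{W^{s,p}(B'')}\le C\,\big(\|\delta_hu\|_{L^p(B)}+|h|\big)^2.
\]
Suppose now that $\|\delta_hu\|_{L^p}=O(|h|^\theta)$ locally in $\Omega$, for some $0\le\theta<s\,p/(p-2)$. This is true for $\theta=0$. By the last estimate and fact (a) of Section \ref{sec:known}, we get $\|\delta_h^2u\|_{L^p}=O(|h|^{s+2\theta/p})$ locally in $\Omega$. Since $s+2\theta/p<s\,p/(p-2)\le1$, fact (b) gives the same bound for $\delta_hu$. The iterates of $\theta\mapsto s+2\theta/p$ converge to $s\,p/(p-2)$, and we conclude by fact (c).
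\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
The upper bound is contained in Theorem \ref{mainthm}. The lower bound follows from Proposition \ref{prop:lower} with $N=1$, because
\[
\frac{s\,p}{p-2}-\frac1p-\frac{s\,p}{p-1}=\frac{s\,p}{(p-1)\,(p-2)}-\frac1p\ge\frac{s-1}{p-1}.\qedhere
\]
\end{proof}

\appendix
\section{Pointwise inequalities}\label{sec:app}

\begin{lm}
Let $1/2<s<1$. For every $\tau>0$, we have
\begin{equation}\label{glow}
g_s(\tau)\ge\frac12\,\big(1-e^{-(1-s)\tau}\big)\,\big(1-e^{-\tau}\big).
\end{equation}
Moreover, for $\tau\ge1$ and $i=0,1,2$,
\begin{equation}\label{gexp}
\left|\frac{d^i}{d\tau^i}\Big(g_s(\tau)-1+s\,e^{-(1-s)\tau}\Big)\right|\le C\,e^{-\tau/2},
\end{equation}
with an absolute constant $C$.
\end{lm}

\begin{proof}
With $z=e^{-\tau}$, we have
\[
2\,g_s=z^{-s}\,\big[(1-z)^{2s}-(1-z^s)^2\big]=z^{-s}\,\big[(1-z)^s-1+z^s\big]\,\big[(1-z)^s+1-z^s\big].
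\]
Since $(1-z)^s\ge1-z$, the last two brackets are at least $z^s-z$ and $1-z$, respectively. This gives \eqref{glow}. The first expression also shows that
\[
g_s-1+s\,z^{1-s}=-\frac{z^s}2+\frac{z^{-s}}2\,\big[(1-z)^{2s}-1+2\,s\,z\big].
\]
The bracket is a power series in $z$ which starts at order two, and whose coefficients are bounded by $1$. This gives \eqref{gexp}.
\end{proof}

\begin{lm}\label{lm:J}
Let $p\ge2$. There is $C=C(p)$ such that for every $A,B\in\R^m$
\[
\begin{split}
\big(J_p(A)-J_p(B)\big)\cdot(A-B)&\ge\frac1C\,(|A|+|B|)^{p-2}\,|A-B|^2,\\
|J_p(A)-J_p(B)|&\le C\,(|A|+|B|)^{p-2}\,|A-B|.
\end{split}
\]
\end{lm}

\begin{proof}
The symmetric matrix $DJ_p(\xi)$ has its eigenvalues between $|\xi|^{p-2}$ and $(p-1)\,|\xi|^{p-2}$. We integrate it along the segment from $B$ to $A$. On a quarter of this segment we have $|\xi|\ge\max\{|A|,|B|\}/2$, and both inequalities follow.
\end{proof}

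\end{document}
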